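\documentclass{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{stmaryrd}
\usepackage{hyperref}

\newcommand{\X}{\mathfrak{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\vs}{\varsigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\bbrac}[2]{\left\llbracket #1,#2\right\rrbracket}
\newcommand{\LieQuant}{\mathrm{dgLie}_{\mathrm{Qu}}(X,\bar{A})}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propositionapp}{Proposition}[section]

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Local observables and quantomorphisms by conjugation]
{From local observables to infinitesimal quantomorphisms by conjugation}
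\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The local observables of a manifold with a closed $(n+1)$-form
constitute an $L_\infty$-algebra. Fiorenza, Rogers and Schreiber
showed, by an explicit formula, that when the form is prequantized
this $L_\infty$-algebra is quasi-isomorphic to the dg Lie algebra of
infinitesimal symmetries of the prequantum bundle. We give a short
proof of their theorem, including the formula. The components of the
quasi-isomorphism are the Taylor coefficients of the exponential of a
contraction, and the $L_\infty$-morphism equations in all arities
follow from one conjugation identity of Cartan calculus.
\end{abstract}

\subjclass[2020]{53D50; 53C08; 17B55}
\keywords{Geometric quantization, gerbes, $L_\infty$-algebras, Cartan calculus}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A basic fact of geometric quantization is that the Poisson Lie algebra
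of a prequantized symplectic manifold is the Lie algebra of
infinitesimal symmetries of the prequantum circle bundle with its
connection \cite{Kostant,Souriau}. Both sides of this identification
have analogues for a closed form $\omega$ of degree $n+1$ on a manifold
$X$. The Poisson algebra becomes the $L_\infty$-algebra
$L_\infty(X,\omega)$ of local observables \cite{Rogers,CFRZ}. The circle
bundle becomes a $U(1)$-$n$-bundle with connection, presented by a
\v{C}ech-Deligne cocycle $\bar A$, whose infinitesimal symmetries form a
dg Lie algebra $\LieQuant$.

The main theorem of Fiorenza, Rogers and Schreiber
\cite[Thm.\ 4.2.2]{FRS} is an explicit $L_\infty$-quasi-isomorphism
between these two algebras. Their proof, in \cite[App.\ A]{FRS}, expands
the $m$-th morphism equation into five groups of terms, evaluates these
in six technical lemmas by means of the Cartan calculus of multivector
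fields, and matches the resulting sums, treating $m=1$, $m=2$ and
$m\geq 3$ separately. In this note we show that none of these expansions
is needed.

\medskip

\noindent{\bf Summary of results.}
We reprove the theorem for all $n$, for possibly degenerate $\omega$,
and with the same morphism (theorem \ref{thm.main}). We evaluate all the
components of the morphism on a single odd element $v+\theta$, where $v$
is a vector field and $\theta$ a form with coefficients in an auxiliary
graded commutative algebra. They then add up to
\[
 v+\theta\;\longmapsto\; v+e^{-I}(A-\theta)-A
\]
(lemma \ref{lem.series}). Here $I$ is contraction with $v$ on the
\v{C}ech-de Rham complex, and $A$ is $\bar A$ with its $U(1)$-valued
component replaced by a logarithm. Writing $D$ for the total
differential, the morphism equations follow in a few lines from
\begin{equation}\label{eq.intro}
 e^{I}(D+\cL_v)e^{-I}=D+\tfrac12 I_{[v,v]}
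\end{equation}
(lemma \ref{lem.conjugation} and section \ref{sec.proof}). That the
linear term is a quasi-isomorphism comes from the five lemma (lemma
\ref{lem.linear}). The passage from multilinear maps to their generating
series is a standard fact about $L_\infty$-algebras, which we prove in
appendix \ref{app} in order to fix the signs.

Beyond the definitions, the proof uses only the Cartan relations for
ordinary vector fields, the Poincar\'e lemma, and the fact that the
\v{C}ech-de Rham complex computes de Rham cohomology. No lemma of
\cite{FRS} is used.

\medskip

\noindent{\bf Motivation and perspective.}
The theorem and the formula for the morphism are due to \cite{FRS}, and
the tools we use are also known. Identity \eqref{eq.intro} is a form of
the conjugation of Mathai-Quillen \cite{MQ} and Kalkman \cite{Kalkman}
relating the Weil and Cartan models of equivariant cohomology. In
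deformation theory it underlies the Cartan homotopies of Fiorenza and
Manetti \cite{FMan}; see \cite[Sec.\ 4]{FMar} for its reading as a gauge
equivalence. Treating $L_\infty$-morphisms as maps that intertwine odd
vector fields is the point of view of \cite[Sec.\ 4]{Kontsevich}. Our
contribution is the observation that the morphism of \cite{FRS} is given
by this conjugation, and the proof that results from it.

Within multisymplectic geometry, the closest precedent is the work of
Fr\'egier, Laurent-Gengoux and Zambon \cite{FLZ} and of Ryvkin and
Wurzbacher \cite{RW}. They describe morphisms from a Lie algebra
\emph{into} $L_\infty(X,\omega)$ by collecting all the contractions of
$\omega$ into one cochain, and our use of the signs $\vs(k)$ follows
\cite{FLZ}. Miti and Zambon \cite{MZ} use iterates of a pairing to map
the observables to a higher Courant algebroid. For $n=2$, versions of
the theorem for bundle gerbes are studied in \cite{KV,SW}. A related
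strictification, for the Atiyah $L_\infty$-algebroid of a higher
$U(1)$-bundle, is obtained in \cite{BMNS}. We are not aware of an
earlier proof of theorem \ref{thm.main} for general $n$ other than the
original one.

\subsection*{Notation and conventions}

\subsubsection{Degrees and signs}
Vector spaces are real, gradings are homological, and commutators are
graded. We put $\iota_{v_1\wedge\cdots\wedge v_k}=\iota_{v_k}\cdots\iota_{v_1}$
and $\vs(k)=-(-1)^{k(k+1)/2}$. Thus $\vs(1)=\vs(2)=1$, and
\begin{equation}\label{eq.sign}
 \vs(a+b)=-(-1)^{ab}\,\vs(a)\vs(b)\qquad (a,b\geq 0).
\end{equation}
For $L_\infty$-algebras we use the conventions of \cite{LM}, as does
\cite{FRS}. The definition of a morphism is recalled in appendix
\ref{app}.

\subsubsection{Extension of scalars}
If $R$ is a graded commutative algebra and $V$ is a graded vector space,
we set $V_R=V\otimes R$, with the total grading and with scalars written
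on the right. Multilinear maps are extended by
\[
 g(x_1r_1,\dots,x_kr_k)=(-1)^{\sum_{i<j}|r_i||x_j|}\,
 g(x_1,\dots,x_k)\,r_1\cdots r_k .
\]
In particular $\End(V)_R$ acts on $V_R$ by
$(\varphi r)(ts)=(-1)^{|r||t|}\varphi(t)\,rs$. Extension of scalars
respects composition of maps and permutation of arguments, both taken
with the Koszul sign rule. So a graded skew-symmetric map becomes
symmetric on odd elements of $V_R$. We write $x^k$ for the list of
arguments $x,\dots,x$ of length $k$.

\section{Local observables and infinitesimal quantomorphisms}

In \ref{sec.obs} and \ref{sec.quant} we recall the two algebras to be
compared, and in \ref{sec.statement} we state the theorem. Throughout,
$n\geq1$ and $(X,\omega)$ is a pre-$n$-plectic manifold, that is,
$\omega$ is a closed $(n+1)$-form on $X$.

\subsection{The $L_\infty$-algebra of local observables}\label{sec.obs}

\begin{definition}[\cite{Rogers,CFRZ}]
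The $L_\infty$-algebra $L=L_\infty(X,\omega)$ has
\[
 L_0=\{v+\theta\in\X(X)\oplus\Omega^{n-1}(X)\mid d\theta+\iota_v\omega=0\},
 \qquad L_i=\Omega^{n-1-i}(X)
\]
for $1\leq i\leq n-1$. We write every element as $x=v+\theta$, with
$v=0$ in positive degree. The brackets are
\begin{gather*}
 l_1(x)=d\theta+\iota_v\omega,\qquad
 l_2(x_1,x_2)=[v_1,v_2]+\iota_{v_1\wedge v_2}\omega,\\
 l_k(x_1,\dots,x_k)=\vs(k)\,\iota_{v_1\wedge\cdots\wedge v_k}\omega
 \qquad(k\geq3).
\end{gather*}
\end{definition}

Note that our formula for $l_1$ gives zero on $L_0$ and $d$ in positive
degrees, as it should.

\subsection{The dg Lie algebra of infinitesimal quantomorphisms}\label{sec.quant}

Fix a good open cover $\cU$ of $X$. The \v{C}ech-de Rham complex
$\Tot^\bullet(\cU,\Omega)$ has differential $D=\delta+(-1)^id$ on
$\check C^i(\cU,\Omega^\bullet)$. We regrade it as
\[
 T_j=\Tot^{n-1-j}(\cU,\Omega)\qquad(j\in\mathbb Z),
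\]
and regard $\Omega^\bullet(X)$ as a subcomplex of $T$ by restriction to
the sets of $\cU$. This agrees with the grading of $L$, and places
$\omega$ in degree $-2$.

A \emph{prequantization} of $(X,\omega)$ is presented by a
\v{C}ech-Deligne cocycle $\bar A=\sum_{i=0}^nA^{n-i}$ with curvature
$\omega$. This means that $A^{n-i}\in\check C^i(\cU,\Omega^{n-i})$ for
$i<n$, that $A^0\in\check C^n(\cU,\underline{U}(1))$, and that
\begin{equation}\label{eq.deligne}
 dA^n=\omega,\qquad
 \delta A^{n-i}=(-1)^i\,dA^{n-i-1}\quad(0\leq i<n),\qquad \delta A^0=1,
\end{equation}
where $dA^0$ stands for the real $1$-form $d\log A^0$. Accordingly,
$\iota_vA^0=0$ and $\cL_vA^0=\iota_v\,d\log A^0$.

\begin{definition}[\cite{FRS}]
The dg Lie algebra $L'=\LieQuant$ has
\[
 L'_0=\{v+\eta\in\X(X)\oplus T_0\mid D\eta=\cL_v\bar A\},\qquad
 L'_i=T_i\quad(1\leq i\leq n-1).
\]
Its differential $l_1'$ is $D$ in positive degrees. Again putting $v=0$
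in positive degree, its bracket is
\[
 \bbrac{v_1+\eta_1}{v_2+\eta_2}=[v_1,v_2]+\cL_{v_1}\eta_2-\cL_{v_2}\eta_1 .
\]
\end{definition}

\subsection{The equivalence}\label{sec.statement}

Put $\bar A(m)=\sum_{i=0}^n(-1)^{mi}A^{n-i}$.

\begin{theorem}[{\cite[Thm.\ 4.2.2]{FRS}}]\label{thm.main}
Let $(X,\omega)$ be an integral pre-$n$-plectic manifold, and let
$\bar A$ present a prequantization on the good cover $\cU$. Then the
maps
\begin{align*}
 f_1(x)&=v-\theta+\iota_v\bar A(1),\\
 f_m(x_1,\dots,x_m)&=\vs(m)\Bigl(\sum_{i=1}^m(-1)^i
 \iota_{v_1\wedge\cdots\widehat{v_i}\cdots\wedge v_m}\theta_i
 +\iota_{v_1\wedge\cdots\wedge v_m}\bar A(m)\Bigr)\quad(m\geq2)
\end{align*}
are the components of an $L_\infty$-quasi-isomorphism
$f\colon L_\infty(X,\omega)\to\LieQuant$.
\end{theorem}

The map $f_m$ has degree $m-1$. Hence it takes values in $L'$ for
$m\geq2$, and it vanishes for $m>n$. The $i$-th term of the sum is zero
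unless all arguments other than $x_i$ have degree zero. The sum is
therefore the graded skew-symmetrization, over $(1,m-1)$-unshuffles, of
its first term $-\iota_{v_2\wedge\cdots\wedge v_m}\theta_1$, and so $f_m$
is graded skew-symmetric.

\section{The equivalence as a conjugation}

This section proves theorem \ref{thm.main}. We deal with the linear term
in \ref{sec.linear}, sum the higher terms in \ref{sec.series}, and verify
the morphism equations in \ref{sec.proof}.

\subsection{Cartan calculus on the \v{C}ech-de Rham complex}\label{sec.linear}

For a vector field $u$, let $I_u$ be the degree $1$ operator on $T$ equal
to $(-1)^i\iota_u$ in \v{C}ech degree $i$. It restricts to $\iota_u$ on
$\Omega^\bullet(X)$ and anticommutes with $\delta$. The usual Cartan
relations thus give
\begin{equation}\label{eq.cartan}
 [D,I_u]=\cL_u,\qquad [\cL_u,I_{u'}]=I_{[u,u']},\qquad [I_u,I_{u'}]=0 .
\end{equation}

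Since $\cU$ is good, there is $a\in\check C^n(\cU,\Omega^0)$ with
$da=d\log A^0$. Let $A\in T_{-1}$ be obtained from $\bar A$ by replacing
$A^0$ with $a$. Then
\[
 \cL_u\bar A=\cL_uA,\qquad
 \iota_{u_1\wedge\cdots\wedge u_m}\bar A(m)=I_{u_m}\cdots I_{u_1}A ,
\]
so we may work with $A$ from now on. By \eqref{eq.deligne} we have
$DA=\omega+\delta a$. As contractions kill functions,
\begin{equation}\label{eq.curv}
 I_uDA=I_u\omega\qquad\text{for all }u\in\X(X).
\end{equation}

\begin{lemma}\label{lem.linear}
The map $f_1$ is a quasi-isomorphism of chain complexes $L\to L'$.
\end{lemma}

\begin{proof}
By \eqref{eq.cartan} and \eqref{eq.curv},
$\cL_vA=DI_vA+\iota_v\omega$. So for $v\in\X(X)$ and $\theta\in T_0$,
\begin{equation}\label{eq.degzero}
 v-\theta+I_vA\in L'_0\quad\Longleftrightarrow\quad D\theta+\iota_v\omega=0 .
\end{equation}
In particular $f_1(L_0)\subseteq L_0'$.

The elements with $v=0$ form subcomplexes $N\subseteq L$ and
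$N'\subseteq L'$. They are the truncations of $\Omega^\bullet(X)$ and $T$
that keep the positive degrees and the cycles of degree zero. On $N$, the
map $f_1$ is minus the inclusion, so $f_1$ is a chain map. The inclusion
$\Omega^\bullet(X)\to T$ is a quasi-isomorphism \cite[Prop.\ 8.8]{BT},
hence so is $f_1\colon N\to N'$.

The quotient $L/N$ is the space of vector fields $v$ such that
$\iota_v\omega$ is exact in $\Omega^\bullet(X)$. By \eqref{eq.degzero},
$L'/N'$ is the space of those for which it is exact in $T$. These spaces
coincide, because $\Omega^\bullet(X)\to T$ is an injective
quasi-isomorphism, and $f_1$ induces the identity between them. The five
lemma concludes the proof.
\end{proof}

\subsection{Generating series}\label{sec.series}

Let $R$ be a graded commutative algebra. For $x\in L_R$ and $y\in L'_R$
of total degree $-1$, consider the finite sums
\begin{equation}\label{eq.series}
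\begin{gathered}
 K(x)=\sum_{k\geq1}\frac{\vs(k)}{k!}\,l_k(x^k),\qquad
 K'(y)=l_1'y+\tfrac12\bbrac{y}{y},\\
 F(x)=\sum_{m\geq1}\frac{\vs(m)}{m!}\,f_m(x^m).
\end{gathered}
\end{equation}
Let $R[\eps]$ be obtained by freely adjoining to $R$ an element $\eps$ of
degree $1$, so that $\eps^2=0$. By proposition \ref{prop.recognition},
$f$ is an $L_\infty$-morphism precisely when, for all $R$ and $x$,
\begin{equation}\label{eq.goal}
 F\bigl(x+K(x)\eps\bigr)=F(x)+K'\bigl(F(x)\bigr)\eps .
\end{equation}

For $u=\sum_p u_pr_p\in\X(X)_R$, define operators on $T_R$ by
$I_u=\sum_p I_{u_p}r_p$ and $\cL_u=\sum_p\cL_{u_p}r_p$. Given
$v\in\X(X)_R$ of degree $-1$, we abbreviate
\[
 I=I_v,\qquad w=\tfrac12[v,v].
\]
The operator $I$ has degree zero. It is nilpotent because it lowers the
form degree, so $e^{\pm I}$ is defined.

\begin{lemma}\label{lem.series}
For $x=v+\theta\in L_R$ and $y=v+\eta\in L'_R$ of degree $-1$,
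\begin{align}
 K(x)&=w+D\theta+(e^I-1)\omega,\label{eq.K}\\
 F(x)&=v+e^{-I}(A-\theta)-A,\label{eq.F}\\
 K'(y)&=w+(D+\cL_v)(A+\eta)-DA.\label{eq.Kprime}
\end{align}
\end{lemma}

\begin{proof}
Since $v$ is odd, the extension of the bilinear map $(t,u)\mapsto I_ut$
takes the value $(-1)^{|t|}It$ at $(t,v)$. Iterating, the extension of
$(t,u_1,\dots,u_k)\mapsto I_{u_k}\cdots I_{u_1}t$ takes the value $I^kt$
at $(t,v,\dots,v)$ if $t$ is even, and the value $(-I)^kt$ if $t$ is odd.
Now $\omega$ is even, while $A$ and $\theta$ are odd. Moreover, the
skew-symmetrization in $f_m$ contributes $m$ equal terms when all
arguments are the odd element $x$. Hence, with Kronecker symbols,
\begin{align*}
 \vs(k)\,l_k(x^k)&=I^k\omega+\delta_{k,1}D\theta+\delta_{k,2}[v,v],\\
 \vs(m)\,f_m(x^m)&=(-I)^mA-m(-I)^{m-1}\theta+\delta_{m,1}v .
\end{align*}
Dividing by the factorials and summing gives \eqref{eq.K} and
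\eqref{eq.F}.

On $L'$ the differential is $v+\eta\mapsto D\eta-\cL_vA$ in every degree,
because this expression vanishes on $L'_0$. After extension of scalars
the odd coefficients of $v$ pass the odd element $A$, so that
$l_1'y=D\eta+\cL_vA$. Adding $\frac12\bbrac{y}{y}=w+\cL_v\eta$ gives
\eqref{eq.Kprime}.
\end{proof}

\begin{lemma}[cf.\ \cite{MQ,Kalkman}]\label{lem.conjugation}
We have $(D+\cL_v)\,e^{-I}=e^{-I}(D+I_w)$.
\end{lemma}

\begin{proof}
Write $v=\sum_p v_pr_p$, with the $r_p$ odd. By \eqref{eq.cartan},
\[
 [I,D]=-\sum_p[I_{v_p},D]\,r_p=-\cL_v,\qquad
 [I,\cL_v]=\sum_{p,q}I_{[v_p,v_q]}\,r_pr_q=2I_w,
\]
and $[I,I_w]=0$. Therefore
\[
 e^{I}(D+\cL_v)e^{-I}=e^{\ad I}(D+\cL_v)
 =(D+\cL_v)+(2I_w-\cL_v)-I_w=D+I_w .\qedhere
\]
\end{proof}

\subsection{Proof of theorem \ref{thm.main}}\label{sec.proof}

In view of lemma \ref{lem.linear}, only \eqref{eq.goal} remains to be
checked. Put $\kappa=D\theta+(e^I-1)\omega$, so that $K(x)=w+\kappa$.

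Passing from $x$ to $x+K(x)\eps$ replaces $\theta$ by $\theta+\kappa\eps$
and $I$ by $I+I_{w\eps}$. The operator $I_{w\eps}$ commutes with $I$,
squares to zero, and sends an odd element $t$ to $-(I_wt)\eps$. So
\eqref{eq.F}, applied over $R[\eps]$, gives
\begin{align*}
 F\bigl(x+K(x)\eps\bigr)
 &=v+w\eps+e^{-I}(1-I_{w\eps})(A-\theta-\kappa\eps)-A\\
 &=F(x)+\Bigl(w+e^{-I}\bigl(I_w(A-\theta)-\kappa\bigr)\Bigr)\eps .
\end{align*}
On the other hand, \eqref{eq.F}, \eqref{eq.Kprime} and lemma
\ref{lem.conjugation} give
\begin{align*}
 K'\bigl(F(x)\bigr)
 &=w+(D+\cL_v)e^{-I}(A-\theta)-DA\\
 &=w+e^{-I}(D+I_w)(A-\theta)-DA\\
 &=w+e^{-I}\bigl(I_w(A-\theta)-D\theta-(e^I-1)DA\bigr).
\end{align*}
By \eqref{eq.curv} we have $(e^I-1)DA=(e^I-1)\omega$. The last line is
thus the coefficient of $\eps$ found above, and \eqref{eq.goal} holds.
\qed

\begin{remark}
The prequantization entered only through the existence of $A\in T_{-1}$
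satisfying \eqref{eq.curv}. For any closed $\omega$, integral or not, the
Poincar\'e lemma on $\cU$ produces an $A$ with
$DA-\omega\in\check C^{n+1}(\cU,\Omega^0)$, and such an $A$ satisfies
\eqref{eq.curv}. With $A$ in place of $\bar A$, the same formulas and the
same proof then give a dg Lie model of $L_\infty(X,\omega)$.
\end{remark}

\appendix

\section{A recognition principle for $L_\infty$-morphisms}\label{app}

Here we prove the criterion \eqref{eq.goal}. It is standard up to sign
conventions \cite[Sec.\ 4]{Kontsevich}, and involves no geometry.

Let $L$ be an $L_\infty$-algebra with finitely many nonzero brackets, let
$L'$ be a dg Lie algebra, and let $f_m\colon L^{\otimes m}\to L'$ be graded
skew-symmetric maps of degree $m-1$, of which finitely many are nonzero.
By definition \cite[Def.\ 5.2]{LM}, these form an $L_\infty$-morphism if
$P_m=P'_m$ for all $m\geq1$, where on $x_1,\dots,x_m$
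\begin{align*}
 P_m&=\sum_{\substack{j+k=m+1\\ \sigma\in\Sh(k,m-k)}}
 \chi(\sigma)(-1)^{k(j-1)}
 f_j\bigl(l_k(x_{\sigma(1)},\dots,x_{\sigma(k)}),
 x_{\sigma(k+1)},\dots,x_{\sigma(m)}\bigr),\\
 P'_m&=l_1'f_m(x_1,\dots,x_m)+\frac12
 \sum_{\substack{s+t=m\\ \tau\in\Sh(s,t)}}
 \chi(\tau)(-1)^{s-1+(t-1)(|x_{\tau(1)}|+\cdots+|x_{\tau(s)}|)}\\
 &\hspace{11em}\cdot
 \bbrac{f_s(x_{\tau(1)},\dots,x_{\tau(s)})}
       {f_t(x_{\tau(s+1)},\dots,x_{\tau(m)})}.
\end{align*}
Here $\chi$ is the sign of a permutation times its Koszul sign.
Exchanging the two blocks of $\tau$ does not change a summand of $P'_m$.
One may therefore drop the factor $\frac12$ and require
$\tau(1)<\tau(s+1)$, which is the form used in \cite{LM,FRS}.

\begin{propositionapp}\label{prop.recognition}
Define $K$, $K'$ and $F$ by \eqref{eq.series}. The maps $f_m$ form an
$L_\infty$-morphism if and only if \eqref{eq.goal} holds for every graded
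commutative algebra $R$ and every $x\in L_R$ of degree $-1$.
\end{propositionapp}

\begin{proof}
The maps $P_m$ and $P_m'$ are graded skew-symmetric and obey the Koszul
sign rule, so their extensions to $L_R$ are given by the same formulas.
When all arguments equal the odd element $x$ we have $\chi=1$, and so
\begin{align*}
 P_m(x^m)&=\sum_{j+k=m+1}\binom mk(-1)^{k(j-1)}f_j\bigl(l_k(x^k),x^{j-1}\bigr),\\
 P'_m(x^m)&=l_1'f_m(x^m)-\frac12\sum_{s+t=m}\binom ms(-1)^{st}
 \bbrac{f_s(x^s)}{f_t(x^t)}.
\end{align*}
Multiply by $\vs(m)/m!$ and sum over $m$. By \eqref{eq.sign},
\begin{align*}
 \sum_m\frac{\vs(m)}{m!}P_m(x^m)
 &=-\sum_{j\geq1}\frac{\vs(j-1)}{(j-1)!}\,f_j\bigl(K(x),x^{j-1}\bigr),\\
 \sum_m\frac{\vs(m)}{m!}P'_m(x^m)&=K'\bigl(F(x)\bigr).
\end{align*}
Next, $f_j$ is symmetric on odd elements and $\eps^2=0$, so
\[
 F\bigl(x+K(x)\eps\bigr)-F(x)
 =\sum_{j\geq1}\frac{\vs(j)}{(j-1)!}\,f_j\bigl(K(x)\eps,x^{j-1}\bigr).
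\]
Moving $\eps$ to the right past $j-1$ odd elements turns the sign
$\vs(j)$ into $(-1)^{j-1}\vs(j)=-\vs(j-1)$. Hence \eqref{eq.goal} is
equivalent to
\[
 \sum_m\frac{\vs(m)}{m!}\,(P_m-P_m')(x^m)=0 .
\]
This certainly holds if $f$ is an $L_\infty$-morphism. Conversely, given
homogeneous $x_1,\dots,x_m\in L$, take $R$ free on generators $r_i$ of
degree $-1-|x_i|$, and take $x=\sum_ix_ir_i$. The coefficient of
$r_1\cdots r_m$ in the last sum is $\pm(P_m-P'_m)(x_1,\dots,x_m)$, which
must therefore vanish.
\end{proof}

\end{document}
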